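\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\Large\bf Dust in three dimensional Eddington--inspired Born--Infeld gravity:\\ the general solution and its bounces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three dimensional Eddington-inspired Born--Infeld gravity with dust is integrated with no symmetry assumption and with rotation allowed. For each sign of the cosmological constant $\Lambda$, the generic local solution is given in terms of three free functions of two variables. Setting the theory parameter $\kappa$ to zero gives the generic rotating dust solution of $2+1$ General Relativity.

\noindent We then find all nonsingular, spatially closed universes with $\Lambda\le0$ that expand at some instant. There are none for $\kappa\ge0$. For $\kappa<0$ there is exactly one for each surface metric with Gauss curvature above $-1$. Finally, we construct open, rotating clouds which bounce for every $\kappa$. They are globally hyperbolic and causally geodesically complete, and they remain so under small localized perturbations without symmetry.
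\end{abstract}

\maketitle

\section{Introduction}

\noindent The singularity theorems of General Relativity (GR) \cite{hawk} need no symmetry. A theory that is proposed as a cure for singularities should therefore be tested without symmetry too. This is seldom possible, because the general solution is seldom known. Here we carry out such a test in three spacetime dimensions.

\noindent Eddington-inspired Born--Infeld (EiBI) gravity was formulated by Ba\~nados and Ferreira \cite{banados}, following earlier determinantal theories \cite{desgib}. Its action is
\begin{equation}
S_{BI}=\frac{2}{\kappa}\int d^3x\left[\sqrt{|\det(g_{ij}+\kappa R_{ij})|}-\lambda\sqrt{-g}\right]+S_M,\qquad \lambda=1+\kappa\Lambda,
\end{equation}
and we take $\lambda>0$. The connection is the Levi-Civita connection of an auxiliary metric $q$, and the field equations are
\begin{equation}
q_{ij}=g_{ij}+\kappa R_{ij}(q),\qquad \sqrt{-q}\,q^{ij}=\sqrt{-g}\,(\lambda g^{ij}-\kappa T^{ij}).
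\label{field}
\end{equation}
By $\kappa=0$ we mean GR.

\noindent Jana and Kar \cite{jk} solved the three dimensional theory for Friedmann--Robertson--Walker (FRW) and for static, circularly symmetric metrics. Their dust universes are singular for $\kappa>0$ and bounce for $\kappa<0$. Charged solutions were found later \cite{btz}, and in four dimensions the bounce was shown to be linearly unstable \cite{linear}. The work closest to ours is that of Shaikh and Joshi \cite{sj}, who treated circularly symmetric, nonrotating dust. For $\Lambda=0$ and $\kappa<0$ they found curvature singularities at finite density, and concluded that inhomogeneity destroys the bounce.

\noindent In $2+1$ GR, irrotational dust was integrated by Kriele \cite{kriele} and by Barrow, Shaw and Tsagas \cite{bst}. The latter counted three free functions in the full problem. They solved the rotating case in which one of the two velocity components vanishes, and left the general case open. Rotating solutions with circular symmetry, including nonsingular ones, appear in \cite{rot}. We know of no earlier solution of the full problem in either theory. For recent work on the rigidity of three dimensional cosmologies, see \cite{glo}.

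\noindent We borrow several ideas. EiBI gravity can be written as GR with a modified source \cite{ds}, and in three dimensions this takes dust to dust \cite{sj}. We use first order variables, as in \cite{bst}, and the chiral combinations of the Chern--Simons formulation \cite{cs}. The vacuum counterpart of our description of the flow is the relation between foliations by timelike geodesics and maps or vector fields on the hyperbolic plane \cite{dgk}.

\noindent Section II integrates the field equations. Section III classifies the nonsingular closed universes, and Section IV constructs the rotating clouds. Section V summarizes the results.

\section{Dust without symmetry}

Let $T^{ij}=\rho u^iu^j$ and $h_{ij}=g_{ij}+u_iu_j$. The second of Eqs.~(\ref{field}) gives
\begin{equation}
\hat q_{ij}\equiv\lambda^{-2}q_{ij}=-u_iu_j+\hat h_{ij},\qquad \hat h_{ij}=(1+\kappa\rho/\lambda)\,h_{ij}.
\end{equation}
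At the bounce of \cite{jk}, $q$ degenerates while $g$ stays regular, and we want to allow this. A {\em solution} will therefore mean smooth fields $(g,u,\rho)$ with $\rho>0$, such that the set $\lambda+\kappa\rho>0$ is dense and Eqs.~(\ref{field}) hold on it.

On that set the first of Eqs.~(\ref{field}) reads
\begin{equation}
R_{ij}(\hat q)=2L\hat q_{ij}+\hat\rho\,\hat h_{ij},\qquad L=\frac{1+\lambda}{2}\Lambda,\qquad \hat\rho=\frac{\rho}{\lambda+\kappa\rho}.
\label{einstein}
\end{equation}
This is Einstein's equation for dust of density $\hat\rho$, with a cosmological constant $L$ of the same sign as $\Lambda$. The Bianchi identity gives $u^i\partial_{[i}u_{j]}=0$, so the dust lines are geodesics of both metrics.

Take a $\hat q$-orthonormal coframe $e^0=-u_idx^i$, $e^1$, $e^2$, parallel along $u$, with connection forms $\omega^a{}_b$. Put
\[
e=e^1+ie^2,\qquad \beta=\omega^1{}_0+i\omega^2{}_0,\qquad \varpi=\omega^2{}_1,\qquad D=d+i\varpi\wedge .
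\]
For a complex one-form $\eta=\eta^1+i\eta^2$ we write $[\eta]=\eta^1\wedge\eta^2$ and $|\eta|^2=(\eta^1)^2+(\eta^2)^2$. In three dimensions the Ricci tensor determines the curvature. Hence Eq.~(\ref{einstein}) and the absence of torsion are equivalent to
\begin{equation}
de^0+\re(\bar\beta\wedge e)=0,\qquad De+\beta\wedge e^0=0,\qquad D\beta+Le\wedge e^0=0,
\label{cartan}
\end{equation}
together with $\mu\equiv\hat\rho\,[e]=-d\varpi+[\beta]-L[e]$.

Use comoving coordinates with $u=\partial_t$, and let $\Sigma$ be the surface of dust lines. The forms $e,\beta,\varpi$ have no $dt$ component. Contracting the equations with $u$ shows that $e^0$ and $\varpi$ do not depend on $t$, and that $\dot e=\beta$, $\dot\beta=Le$. Thus
\begin{equation}
e^0=dt+\alpha,\qquad e=C\theta+Sb,\qquad \beta=LS\theta+Cb,
\label{evol}
\end{equation}
where $\alpha,\theta,b$ are one-forms on $\Sigma$. Here $S(t)$ solves $\ddot S=LS$ with $S(0)=0$, $\dot S(0)=1$, and $C=\dot S$. Since $C^2-LS^2=1$, Eqs.~(\ref{cartan}) hold for all $t$ if and only if
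\begin{subequations}\label{con}
\begin{align}
d\alpha+\re(\bar b\wedge\theta)&=0,\label{c1}\\
D\theta+b\wedge\alpha&=0,\label{c2}\\
Db+L\theta\wedge\alpha&=0.\label{c3}
\end{align}
\end{subequations}
The mass form $\mu=-d\varpi+[b]-L[\theta]$ is independent of $t$. The physical fields are
\begin{equation}
g=-(dt+\alpha)^2+(1-\kappa\hat\rho)\,|e|^2,\qquad \rho=\frac{\lambda\hat\rho}{1-\kappa\hat\rho},\qquad \hat\rho=\frac{\mu}{[e]},
\label{phys}
\end{equation}
on the region where $0<\hat\rho<\infty$ and $\kappa\hat\rho<1$.

It remains to solve Eqs.~(\ref{con}). We are still free to shift $t$, and to rotate the frame, by functions on $\Sigma$.

\subsection{$\Lambda=0$}

Generically $[b]\neq0$, so that $\gamma=|b|^2$ is a metric on $\Sigma$. Equation (\ref{c3}) says that $\varpi$ is its Levi-Civita connection. If $K$ is its Gauss curvature and $dA=[b]$, then
\begin{equation}
\mu=m\,dA,\qquad m=1+K\ne0 .
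\end{equation}
Let $J$ be the rotation by a right angle, $J_{21}=-J_{12}=1$, so that $\curl JY=\dv Y$ for any vector field $Y$. Write $\theta^a=M_{ac}b^c$. Equations (\ref{c2}) and (\ref{c1}) become
\begin{equation}
\alpha_c=\nabla_c\tr M-\nabla_aM_{ac},\qquad \curl\alpha=M_{21}-M_{12}.
\label{Meq}
\end{equation}
A shift of $t$ adds a multiple of the identity to $M$. We can therefore make $M$ traceless, that is, $M=PJ$ with $P$ symmetric. Then $\alpha=J\dv P$, and the whole system reduces to one linear equation,
\begin{equation}
\nabla_a\nabla_cP_{ac}=\tr P .
\label{master}
\end{equation}
The solution is
\begin{equation}
g=-(dt+\alpha)^2+\left(1-\frac{\kappa m}{t^2+\det P}\right)|(t+PJ)b|^2,\qquad
\rho=\frac{m}{t^2+\det P-\kappa m}.
\label{gP}
\end{equation}

The remaining equation can be solved by differentiation alone. On a disc, every $M$ has the form $\nabla_cX_a+\psi J_{ac}+f\delta_{ac}$, because matching the symmetric traceless parts is an inhomogeneous Cauchy--Riemann equation for $X$. This time we use the shift of $t$ to remove $f$. Commuting derivatives in Eqs.~(\ref{Meq}) gives
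\[
\alpha=J\nabla\psi-KX,\qquad \curl(mX)=\Delta\psi-2\psi .
\]
Write $\psi=\dv V$. The last equation says that $mX-J\nabla\psi+2JV$ is a gradient. Adding a divergence-free field to $V$ makes this gradient vanish. We obtain
\begin{equation}
\psi=\dv V,\qquad X=\frac{J(\nabla\psi-2V)}{1+K},\qquad \alpha=J\nabla\psi-KX,\qquad
e^a=(t\,\delta_{ac}+\nabla_cX_a+\psi J_{ac})\,b^c .
\label{sol0}
\end{equation}
The metric $\gamma$, with $K\ne-1$, and the vector field $V$ are arbitrary. The three free functions are the conformal factor of $\gamma$ and the components of $V$.

The degenerate cases are elementary. If $b$ has rank one, rotate the frame to make $b$ real. Equation (\ref{c3}) gives $b=dx$ and $\varpi=y\,dx$, and $x,y$ are coordinates because $\mu=dx\wedge dy\ne0$. Shift $t$ so that $\alpha=F_y\,dx$ for some $F$, and call the $dy$ component of $\theta^2$ $G_{yy}$. Equation (\ref{c1}) fixes the $dy$ component of $\theta^1$. Integrating Eq.~(\ref{c2}) in $y$, and absorbing two functions of $x$ in $F$ and $G$, we get
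\begin{equation}
e^1=(t+F_{xy}+G-yG_y)\,dx+F_{yy}\,dy,\qquad e^2=(G_{xy}+yF_y-F)\,dx+G_{yy}\,dy .
\label{rank1}
\end{equation}
If $b=0$, then $\alpha$ is closed and can be removed. The solution is static,
\begin{equation}
g=-dt^2+(1-\kappa K_\theta)|\theta|^2,\qquad \hat\rho=K_\theta,
\label{rank0}
\end{equation}
where $K_\theta$ is the Gauss curvature of $|\theta|^2$.

\subsection{$\Lambda>0$}

Choose the unit of length so that $L=1$. Put $\eta=b+\theta$, $\xi=\bar b-\bar\theta$ and $\Phi=\alpha-i\varpi$. Equations (\ref{con}) and the expression for $\mu$ become
\begin{equation}
d\eta=\Phi\wedge\eta,\qquad d\Phi=\tfrac12\,\eta\wedge\xi+i\mu,\qquad d\xi=-\Phi\wedge\xi .
\end{equation}
Generically $[\eta]\ne0$. Time shifts and rotations multiply $\eta$ by an arbitrary nonzero complex function, so in an isothermal coordinate $z$ we can take $\eta=dz$. Write $\mu=iG_{z\bar z}\,dz\wedge d\bar z$ with $G$ real.

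The first equation gives $\Phi=(G_z-v)\,dz$ for some function $v$. The second then gives $\xi=2\,dv+Q\,dz$ for some $Q$, and the third gives $Q_{\bar z}=2(G_z-v)v_{\bar z}$. If we define $Z$ by $Q=2G_zv-v^2-2Z$, this last equation is $Z_{\bar z}=G_{z\bar z}v$. Hence
\begin{equation}
\begin{gathered}
v=\frac{Z_{\bar z}}{G_{z\bar z}},\qquad \xi=2\,dv+(2G_zv-v^2-2Z)\,dz,\\
\alpha=\re\{(G_z-v)\,dz\},\qquad e=\tfrac12\{\exp(t)\,dz-\exp(-t)\,\bar\xi\}.
\end{gathered}
\label{solp}
\end{equation}
The real function $G$, with $G_{z\bar z}\neq0$, and the complex function $Z$ are arbitrary.

\subsection{$\Lambda<0$}

Now take $L=-1$, and put $\eta^\pm=b\pm i\theta$ and $\varpi^\pm=\varpi\mp\alpha$. Since $[\eta^\pm]=[b]+[\theta]\pm\re(\bar b\wedge\theta)$, the equations become
\begin{equation}
d\eta^\pm+i\varpi^\pm\wedge\eta^\pm=0,\qquad -d\varpi^\pm+[\eta^\pm]=\mu .
\end{equation}
Generically $[\eta^\pm]\neq0$. Then $\varpi^\pm$ are the Levi-Civita connections of the two metrics $|\eta^\pm|^2$. If $K^\pm$ are their curvatures, the solution is
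\begin{equation}
\mu=(1+K^+)[\eta^+]=(1+K^-)[\eta^-],\qquad \alpha=\frac{\varpi^--\varpi^+}{2},\qquad
e=\frac{\exp(it)\,\eta^+-\exp(-it)\,\eta^-}{2i}.
\label{solm}
\end{equation}
Thus one takes any two surfaces with $K^\pm\ne-1$ and identifies them by any map that preserves $(1+K)\,dA$. In Darboux coordinates such a map is a canonical transformation. The free functions are its generating function and the two conformal factors.

Every step above is reversible, so we have proved the following.

\medskip
\noindent{\bf Theorem 1.} {\em Let $\kappa$ be arbitrary. Inserted in Eq.~(\ref{phys}), each of the families (\ref{sol0}), (\ref{rank1}), (\ref{rank0}), (\ref{solp}), (\ref{solm}) solves the field equations. Conversely, every solution is locally of this form near any point where $\lambda+\kappa\rho>0$ and the following condition holds: $b$ has locally constant rank $(\Lambda=0)$, $[\eta]\ne0$ $(\Lambda>0)$, or both $[\eta^\pm]\ne0$ $(\Lambda<0)$.}

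\section{Cosmology}

\subsection{The fate of a dust line}

Write $\beta=(H+i\omega)e+\sigma\bar e$, so that $\omega$ and $\sigma$ are the vorticity and the complex shear in $\hat q$. Define
\begin{equation}
\upsilon(t)=\frac{[C\theta+Sb]}{\mu}.
\end{equation}
This is a quadratic form in $C$ and $S$, defined for all real $t$. Follow a dust line from a point where $\lambda+\kappa\rho>0$. For as long as $\upsilon>\max(\kappa,0)$, we have $\rho=\lambda/(\upsilon-\kappa)$.

By Eq.~(\ref{evol}), the forms $\beta\wedge e=2i\sigma[e]$ and $\re(\bar\beta\wedge e)=2\omega[e]$ do not depend on $t$. So $\sigma\upsilon$ and $\omega\upsilon$ are constant along the line. The physical area form is $\lambda\mu/\rho$, which gives the physical expansion $\Theta=-\dot\rho/\rho$ and vorticity $\omega_g=\omega\upsilon\rho/\lambda$. The physical shear is again $\sigma$, since $h$ and $\hat h$ are conformal. The Raychaudhuri identity for $g$ is
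\begin{equation}
R_{ij}(g)u^iu^j=-\dot\Theta-\tfrac12\Theta^2-2|\sigma|^2+2\omega_g^2 .
\end{equation}

For $\kappa\ge0$, the density diverges if $\upsilon$ reaches $\kappa$.

For $\kappa<0$, suppose that $\upsilon$ reaches zero. Then $\rho$, $\Theta$, $\dot\Theta$ and $\omega_g$ stay bounded. Unless $\sigma=0$ on the line, $R_{ij}(g)u^iu^j\to-\infty$. If $\sigma=0$, then $\upsilon=\upsilon(0)\,|C+(H_0+i\omega_0)S|^2$, with $t=0$ at the starting point, and this is never negative.

Hence, on a dust line that is complete in a smooth solution,
\begin{equation}
\upsilon(t)\ge0\ \text{ for all } t,\qquad\text{and}\qquad \upsilon(t)>\kappa\ \text{ for all } t\ \text{ if }\kappa\ge0 .
\label{crit}
\end{equation}
A line that violates this condition meets infinite density or infinite curvature within finite proper time, if it extends that far. In the notation of Eq.~(\ref{gP}), the first inequality says that $m>0$ and $\det P\ge0$.

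\subsection{Closed universes, $\Lambda\le0$}

Rotation can keep $\upsilon$ positive on a single line. The next lemma shows that it cannot do so throughout a closed universe. The proof adapts the ideas behind the inequalities of Kato and Glaeser \cite{kato}.

\medskip
\noindent{\bf Lemma.} {\em On a closed Riemannian surface, let $P$ be a smooth symmetric tensor with $\det P\ge0$. Let $Y$ be a smooth vector field with $\dv Y=\tr P$ and $|Y-\dv P|\le c|P|$ for some constant $c$. Then $P=0$.}

\medskip
\noindent{\em Proof.} Write $P=wI+s$ with $s$ traceless, and use the operator norm. The condition $\det P\ge0$ means $|s|\le|w|$. Below, $c$ denotes various constants.

Expand $s$ and $w$ along the geodesic from $x$ with unit tangent $n$, up to the point $x_r$ at parameter $r>0$. This gives
\[
r|\nabla_ns(x)|\le|s(x_r)|+|s(x)|+cr^2\le r|\nabla_nw(x)|+2|w(x)|+cr^2 .
\]
Taking $r=|w(x)|^{1/2}$, or $r\to0$ if $w(x)=0$, we find
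\begin{equation}
|\nabla_ns|\le|\nabla_nw|+c|w|^{1/2}.
\end{equation}
Where $\nabla w\ne0$, choose an orthonormal frame whose first vector points along $\nabla w$. Then $\nabla_2w=0$, and
\[
(\dv P)_1=\nabla_1w+\nabla_1s_{11}+\nabla_2s_{21}\ge-c|w|^{1/2}.
\]
Since $|P|\le2|w|$ and $w$ is bounded, it follows that $\nabla w\cdot Y\ge-c|\nabla w||w|^{1/2}$ everywhere.

Multiply $\dv Y=2w$ by $\chi(w)=\tanh(w/\epsilon)$ and integrate:
\[
2\int w\chi=-\int\chi'\,\nabla w\cdot Y\le c\left(\int\chi'|\nabla w|^2\right)^{1/2}\left(\int\chi'|w|\right)^{1/2}.
\]
The first integral on the right equals $-\int\chi\Delta w$, so it is at most $\int|\Delta w|$. The integrand of the second is at most $1$ and tends to zero pointwise as $\epsilon\to0$. Dominated convergence gives $\int|w|=0$. Therefore $w=0$ and $s=0$. $\square$

\medskip
\noindent{\bf Theorem 2.} {\em Let $\Lambda\le0$. Suppose a solution contains a closed connected surface $\Sigma$, transverse to $u$, on which $\Theta$ has no zero. Suppose also that all dust lines through $\Sigma$ are complete. Then $\kappa<0$. Pulled back to $\mathbb R\times\Sigma$ by the flow, and after a shift of $t$, the solution is
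\begin{equation}
g=-dt^2+\left\{S(t)^2+|\kappa|(1+K)\right\}\gamma,\qquad
\rho=\frac{\lambda(1+K)}{S(t)^2+|\kappa|(1+K)},
\label{bounce}
\end{equation}
where $\gamma$ is a metric on $\Sigma$ with Gauss curvature $K>-1$. Here $S=t$ for $\Lambda=0$, and $S=\sin(\sqrt{-L}\,t)/\sqrt{-L}$ for $\Lambda<0$. Conversely, for $\kappa<0$ every such $\gamma$ gives a solution with these properties.}

\medskip
\noindent{\em Proof.} Passing to a double cover if necessary, we may assume that $\Sigma$ is oriented. For $\kappa\neq0$ the function $\lambda+\kappa\rho$ is nonnegative and has nonzero time derivative on $\Sigma$. So it is positive there, as it is for $\kappa=0$. Equation (\ref{evol}) then defines forms that satisfy Eqs.~(\ref{cartan}) on all of $\mathbb R\times\Sigma$.

By Eq.~(\ref{crit}), $\upsilon\ge0$ on every line, and $\dot\upsilon=\lambda\Theta/\rho\ne0$ on $\Sigma$. For $L=0$, $\upsilon$ is therefore a quadratic polynomial with a nondegenerate minimum. For $L<0$ it is a constant plus a nonzero sinusoid, and we select the minimum that is joined to $\Sigma$ by an interval of monotonicity. In both cases the time of the minimum is a smooth function on $\Sigma$. We make it the origin of $t$.

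The term in $CS$ now drops out of $\upsilon$, and
\[
\upsilon=\frac{C^2[\theta]+S^2[b]}{\mu},\qquad \frac{[\theta]}{\mu}\ge0,\qquad
\frac{[b]}{\mu}=\frac{\ddot\upsilon(0)}{2}-L\frac{[\theta]}{\mu}>0 .
\]
So $\gamma=|b|^2$ is a metric on $\Sigma$, and $\theta=PJb$ with $P$ symmetric and $\det P\ge0$. Neither $\gamma$ nor $P$ depends on the choice of local oriented frame.

By Eq.~(\ref{c3}), $\varpi$ differs from the Levi-Civita connection of $\gamma$ by $O(|P|)$. Equation (\ref{c2}) then gives $\alpha=J\dv P+O(|P|^2)$, and Eq.~(\ref{c1}) gives $\curl\alpha=\tr P$. The Lemma, with $Y=-J\alpha$, shows that $P=0$. Hence $\theta=0$, $\alpha=0$ and $Db=0$. It follows that $\mu=(1+K)[b]$, so $K>-1$. Also $\upsilon(0)=0$, which by Eq.~(\ref{crit}) requires $\kappa<0$. Equation (\ref{phys}) now gives Eq.~(\ref{bounce}) on the component of $\{S\ne0\}$ that contains the initial surface.

We must still show that the continuation through a zero $t_0$ of $S$ is unique. By smoothness, $\dot\rho=0$ and $\ddot\rho<0$ at $t_0$. Thus $\Theta\ne0$ on slices just beyond $t_0$, and the argument applies again to such a slice. The selected minimum of $\upsilon$ is at $t_0$, so we obtain Eq.~(\ref{bounce}) with some metric $\gamma'$. Continuity of $\partial_t^2h$ at $t_0$ gives $\gamma'=\gamma$.

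For the converse, $\theta=\alpha=0$ solves Eqs.~(\ref{con}) when $\varpi$ is the Levi-Civita connection of $\gamma$. The fields (\ref{bounce}) are smooth on $\mathbb R\times\Sigma$, and $g$ is nondegenerate. $\square$

\medskip
Any metric on a closed surface has $K>-1$ after multiplication by a large constant. So these bounces exist on every closed surface, and in general they have no continuous symmetry. They include inhomogeneous, circularly symmetric members, which are exceptions to the conclusion of \cite{sj}. The FRW members with $\Lambda=0$ and $\rho a^2=\rho_0$ have $a^2=(\rho_0-k)t^2+|\kappa|\rho_0$, where $k$ is the curvature index. For $k=0$ this is the bounce of \cite{jk}.

The family has only one of the three free functions, and for $\Lambda=0$ it is easy to see that every member is unstable. Take any small nonzero $V$ supported in a disc in Eq.~(\ref{sol0}). Then $X\neq0$, because the operator $\nabla\dv-2$ is negative definite. A nonzero field supported in a disc is not conformal Killing, so $P\neq0$. By Theorem 2 the perturbed universe is singular.

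The hypotheses on $\Theta$ and $\Lambda$ cannot simply be dropped. A large static sphere, Eq.~(\ref{rank0}), is regular for any $\kappa$. For $L=1$, so is the solution with $\hat q=-dt^2+a_0^2\cosh^2\!t\,d\Omega^2$ and $\hat\rho=(a_0^{-2}-1)/\cosh^2t$, when $a_0$ is slightly below $1$.

\subsection{Geodesic completeness}

Consider a metric $g=-(dt+\alpha)^2+h$ on $\mathbb R\times\Sigma$, with $\alpha$ independent of $t$. Assume that

(i) the slices of constant $t$ are spacelike Cauchy surfaces;

(ii) $h\ge c\gamma$ for a constant $c>0$ and a complete metric $\gamma$ on $\Sigma$;

(iii) $t\,\partial_th\ge0$ whenever $|t|\ge t_1$, for some constant $t_1$.

\noindent Then all timelike and null geodesics are complete.

To prove this, take a maximal future-directed causal geodesic with tangent $p$, and put $E=-g(u,p)>0$. By (i), $t\to\infty$ along it. The derivative of $E$ with respect to the affine parameter is $-\frac12\partial_th(p,p)$, so (iii) bounds $E$ to the future. Since $h(p,p)\le E^2$, condition (ii) bounds the $\gamma$-speed of the projection to $\Sigma$. If the affine length were finite, the projection would stay in a compact set. Then $dt(p)=E-\alpha(p)$ would be bounded, which contradicts $t\to\infty$. The past direction is treated in the same way.

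For $\Lambda=0$ the universes (\ref{bounce}) satisfy all three conditions. They are therefore globally hyperbolic and causally geodesically complete. For $\Lambda<0$ they are periodic in time, and we claim completeness only for the dust lines.

\section{Rotating clouds}

We now take $\Lambda=0$ and $\Sigma=\mathbb R^2$, where the Lemma no longer applies.

\subsection{Circularly symmetric clouds}

For shear-free dust $P=wI$, and Eq.~(\ref{master}) becomes $\Delta w=2w$. In polar coordinates $(r,\phi)$ put $x=r^2$ and $y=1+x$, and let a prime denote $d/dx$. For $0<\delta<\frac12$ define
\begin{equation}
W=(1+\delta)y-3\delta+2\delta y^{-1/2},\qquad N=W'=1+\delta-\delta y^{-3/2}.
\end{equation}
With a constant $w_0>0$, choose
\begin{equation}
\gamma=\frac NW\,dr^2+\frac{r^2}{N}\,d\phi^2,\qquad w=w_0\sqrt W .
\end{equation}
The metric $\gamma$ is smooth at the origin because $W(0)=N(0)=1$. We find $dA=rW^{-1/2}dr\wedge d\phi$ and $\alpha=J\nabla w=w_0r^2d\phi$. Hence $d\alpha=2w\,dA$, which is the required equation $\Delta w=2w$. Equation (\ref{gP}) gives
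\begin{equation}
g=-(dt+w_0r^2d\phi)^2+B\,\gamma,\qquad \rho=\frac mB,\qquad B=t^2+w_0^2W-\kappa m .
\label{cloud}
\end{equation}

We need some bounds. Since $N\geq1$ and $N'=\frac32\delta y^{-5/2}>0$, we have $1\le W/y\le N$. In particular $N/W\ge1/(1+r^2)$, so $\gamma$ is complete. The function $W-xN$ has derivative $-xN'$, and it decreases from $1$ to $1-2\delta$.

The Gauss curvature is $K=-N(x/N)'-2W(x/N)''$. Using $N''=-5N'/(2y)$, we get
\begin{equation}
m=\frac{N'}{N^2}\left\{\frac{5W}{y}-(W-xN)-\frac{4xWN'}{N}\right\}.
\end{equation}
Here $4xWN'/N\le6\delta xy^{-3/2}\le6\delta$. The expression in braces therefore lies between $4-6\delta$ and $5N$, and
\begin{equation}
0<m<8\delta\,y^{-5/2}.
\end{equation}
So the total mass $\int m\,dA$ is finite.

Given any $\kappa$, choose $w_0$ so large that
\begin{equation}
c_0\equiv w_0^2(1-2\delta)-8\delta\max(\kappa,0)>0 .
\label{c0}
\end{equation}
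Since $|\alpha|_\gamma^2=w_0^2xN$, we have $B-|\alpha|_\gamma^2\ge t^2+c_0$. Thus $g$ is smooth on $\mathbb R^3$, the density is positive and bounded, and the slices of constant $t$ are spacelike. Also $1+\kappa\rho=(t^2+w^2)/B>0$, so $q$ is regular as well.

Let a future-directed causal vector $p$ project to a vector with $\gamma$-orthonormal components $(p_r,p_\phi)$. The Cauchy--Schwarz inequality gives
\begin{equation}
dt(p)\ge\sqrt{B(p_r^2+p_\phi^2)}-|\alpha|_\gamma|p_\phi|\ge\sqrt{B-|\alpha|_\gamma^2}\;|p_r|\ge\sqrt{c_0}\,|p_r| .
\label{speed}
\end{equation}
A causal curve on which $t$ is bounded therefore stays in a compact set. Since $t$ has timelike gradient, such a curve can be extended. The slices are thus Cauchy surfaces, which is condition (i). Conditions (ii) and (iii) follow from $h=B\gamma$.

\subsection{Perturbations without symmetry}

Fix a compact set in $\Sigma$. Consider any smooth pair $(\gamma,P)$ that solves Eq.~(\ref{master}), agrees with the data above outside this set, and is close to them in $C^2$. Such pairs carry all three free functions. Indeed, we can write the cloud in the form (\ref{sol0}) on a large disc, and vary $V$ and the conformal factor of $\gamma$ freely inside the set.

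On the compact set, the strict inequalities $m>0$ and $\det P>\max(\kappa m,0)$ survive the perturbation. So Eq.~(\ref{gP}) is smooth for all $t$. On this set we also have $h=t^2\gamma+O(|t|)$ and $\partial_th=2t\gamma+O(1)$ at large $|t|$, uniformly for nearby data. Hence $h-\alpha\otimes\alpha>0$ and $t\,\partial_th>0$ there for $|t|\ge t_1$, with a common $t_1$. For $|t|\le t_1$ the first of these inequalities holds by continuity.

Outside the set nothing has changed, and Eq.~(\ref{speed}) still prevents escape to infinity in finite $t$. Conditions (i)--(iii) therefore persist, and we have proved the following.

\medskip
\noindent{\bf Theorem 3.} {\em Let $\Lambda=0$ and let $\kappa$ be any real number. Under condition (\ref{c0}), Eq.~(\ref{cloud}) is a smooth solution on $\mathbb R^3$ with positive density and finite mass, which contracts for $t<0$ and expands for $t>0$. It is globally hyperbolic and causally geodesically complete. Smoothness, global hyperbolicity and causal completeness persist under all sufficiently $C^2$-small perturbations of $(\gamma,P)$ that satisfy Eq.~(\ref{master}) and are supported in a given compact set.}

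\section{Conclusions}

We have removed the symmetry assumptions from the dust problem in three dimensional EiBI gravity. The results are as follows.

$\bullet$ The generic local solution, with shear and rotation, is given by Eqs.~(\ref{sol0}), (\ref{solp}) and (\ref{solm}). For $\Lambda=0$ the degenerate branches are solved too. At $\kappa=0$ these formulae supply the three-function solution sought in \cite{bst}.

$\bullet$ For $\Lambda\le0$, a closed universe that expands at some instant is singular unless $\kappa<0$ and it belongs to the family (\ref{bounce}). The FRW bounce is thus part of an infinite dimensional family of inhomogeneous bounces, which is nevertheless exceptional among all solutions.

$\bullet$ In an open universe the sign of $\kappa$ does not decide whether a singularity forms. Rotation gives complete bounces for $\kappa>0$, for $\kappa<0$ and in GR, and they survive small localized perturbations.

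Our integration relies on the flow being geodesic, so it does not cover fluids with pressure gradients. It would be interesting to know whether an analogue of Theorem 2 holds for radiation, or for dust in four dimensions, where the auxiliary metric sees an effective pressure. The classification of nonsingular closed universes with $\Lambda>0$ is also left open.

\end{document}
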